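\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[Fast mixing for the quantum Ising model on a tree]{A short proof of
fast mixing for the quantum Ising model on a regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martinelli and Wouts showed that the Glauber dynamics of the transverse field
Ising model on a $b$-ary tree has a uniformly positive spectral gap and a
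mixing time linear in the depth. This holds for all parameters under the plus
boundary condition, and for all boundary conditions in the uniqueness region.
We give a short, self-contained proof of their two main theorems. The decay of
correlations, which is the hard part, is obtained by raising the boundary
field above its plus value and integrating the response of the root. No fixed
point of the cavity equation is constructed or linearized, and no censoring
inequality is used.

\medskip
\noindent\emph{AMS subject classification:} Primary 60K35; Secondary 82C10.

\noindent\emph{Keywords:} quantum Ising model, Glauber dynamics, trees,
cavity recursion, spectral gap, mixing time.
\end{abstract}

\maketitle

\section{Introduction}

The path-integral representation turns the Ising model in a transverse field
into a classical system whose spins are $\pm1$-valued paths \cite{Io09}.
Krzakala, Rosso, Semerjian and Zamponi \cite{KRSZ08} based on it both a cavity
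method and a heat bath algorithm. For classical spins, heat bath dynamics on
trees had been analysed by Martinelli, Sinclair and Weitz \cite{MSW04}, whose
method remains in use; see \cite{CGGMSZ26} for a recent instance. Martinelli
and Wouts \cite{MW12} carried this analysis over to the quantum model. Their
results involve two exponents: $\kappa(\tau)$, which measures how influence
travels down the tree under the boundary condition $\tau$, and a worst case
exponent $\gamma<1$. They prove that $\kappa(\tau)\gamma b<1$ implies a
uniform spectral gap and a mixing time linear in the depth. They also prove
that $\kappa(\tau)\le1/b$ for the plus boundary condition, and for every $\tau$
in the uniqueness region. Most of their work goes into this last bound. They
solve the cavity equation by inverting a resampling operator on signed
measures, construct the plus fixed point, bound the iterates of the derivative
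there, and return to finite trees by a perturbation argument.

We prove the same two statements, Theorems \ref{thm:decay} and
\ref{thm:mixing} below, and bypass that operator theory altogether. Take a
tree of depth $k$ and give its boundary spins the constant value $s\in[1,2]$.
The $s$-derivative of the log-odds at the root is $b^{k+1}$ times the
influence of the root on one leaf. Since the log-odds are bounded, this
influence is $O(b^{-k})$ on average over $s$. On the other hand, no boundary
field has more effect than freezing the leaves to plus. So, far from the
leaves, the auxiliary tree is close to the one we want to study. By strict
monotonicity, replacing one by the other costs a factor $1+o(1)$ per level, and
$\kappa\le1/b$ follows.

The remaining steps are shortened too. Strict monotonicity comes from a single
exchange of two paths, for free and periodic imaginary time at once. The
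spectral gap criterion, which \cite{MW12} imports from \cite{MSW04}, is proved
here by a short computation with orthogonal projections. For the mixing time we
only delay updates at vertices that still carry the maximal spin. Plain
monotonicity covers such delays, so neither the Peres--Winkler inequality
\cite{PW13} nor the FKG inequality is needed. We quote only textbook facts:
Doeblin's theorem, the spectral theorem and the Efron--Stein inequality.

Many of the ideas have earlier sources. The strict monotonicity estimate, and
the insight that monotone convergence from the plus boundary condition forces
$\kappa\le1/b$, are due to \cite{MW12}. So is the recursion over subtrees in
Lemma \ref{lem:delay}. Section \ref{sec:gap} follows the strategy of
\cite{MSW04}. Our exchange of paths is a one-dimensional case of cluster
swapping \cite{Sh05}, and comparing positive operators in the order of a cone
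is in the spirit of Birkhoff \cite{Bi57}. For classical spins, influences are
expressed as derivatives of the tree recursion in \cite{CLV20}, and an
auxiliary field serves as a probe in \cite{DM10} and \cite{Pei26}. As far as we
know, the argument of Section \ref{sec:decay} is new.

\tableofcontents

\section{The quantum Ising model}

\subsection{The path-integral representation}

Fix an integer $b\ge2$, an inverse temperature $\beta>0$, a transverse field
$\lambda\ge0$ and a longitudinal field $h\in L^1([0,\beta])$. (At $\beta=0$ the
spins are independent and all the results are trivial.) A \emph{spin} is a
right-continuous path $\sigma:[0,\beta]\to\{\pm1\}$ with finitely many flips,
all in $(0,\beta)$. We denote the set of spins by $\Sigma$ and the two constant
paths by $+$ and $-$, and we put
\[
\eta\bullet\sigma=\int_0^\beta\eta(t)\sigma(t)\,\dd t,\qquad
M(\sigma)=\sigma\bullet1 .
\]
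Consider the path that starts from a uniform sign and flips at the points of a
Poisson process of intensity $\lambda$. Let $\varphi$ be its law, weighted by
$e^{h\bullet\sigma}$ and normalized. For periodic imaginary time one also
conditions on $\sigma(0)=\sigma(\beta)$. Everything below holds for either
choice. Note that $\varphi(+)$ and $\varphi(-)$ are positive.

On a graph with degrees at most $b+1$, the Gibbs measure on a finite vertex set
$A$ with boundary condition $\tau$ is
\[
\mu_A^\tau(\dd\sigma)\ \propto\
\exp\Big(\sum_{\text{edges }xy\text{ meeting }A}\sigma_x\bullet\sigma_y\Big)
\prod_{x\in A}\varphi(\dd\sigma_x),\qquad \sigma=\tau\text{ off }A .
\]
We write $\mu_AF$ for the function $\tau\mapsto\mu_A^\tau(F)$, and $\mu_y$ for
$\mu_{\{y\}}$. If $A'\subset A$, then $\mu_{A'}$ is the conditional expectation
under $\mu_A^\tau$ given the spins off $A'$ (the DLR property). In the main
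theorems the frozen values $\tau_y$ belong to $\Sigma$. To accommodate the
auxiliary tree, Sections 2--4 and \ref{sec:cavity} allow them to be any
measurable functions from $[0,\beta]$ to $[-2,2]$.

\subsection{Order and tilting}

Functions of the spins are bounded and measurable, unless they are said to be
in $L^2$, and $\osc f=\sup f-\inf f$. Configurations are ordered pointwise, and
``increasing'' is meant in the weak sense. We write
\[
f\preceq g\quad\text{if $g-f$ is increasing},\qquad [f]=f(+)-f(-).
\]
Thus $f\preceq g$ implies $[f]\le[g]$, and $\osc f=[f]$ when $f$ is increasing.
On $\Sigma^A$ we use the distance
$\|\xi-\xi'\|_1=\sum_y\int|\xi_y-\xi'_y|\,\dd t$ and the function
$M_A(\xi)=\sum_yM(\xi_y)$. If $\xi\le\xi'$ then
$\|\xi'-\xi\|_1=M_A(\xi')-M_A(\xi)$. Consequently
\begin{equation}\label{eq:lip-order}
f\text{ is $\Lambda$-Lipschitz}\quad\Longrightarrow\quad
\pm f\preceq\Lambda M_A .
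\end{equation}

For a probability measure $\rho$ on $\Sigma$ and a bounded field $\eta$, let
$\rho^\eta$ be the probability measure proportional to
$e^{\eta\bullet\sigma}\rho(\dd\sigma)$. Clearly
\begin{equation}\label{eq:density}
\dd\rho^{\eta'}/\dd\rho^{\eta}\ge e^{-2\|\eta'-\eta\|_1}.
\end{equation}
Differentiation along $\eta_s=(1-s)\eta+s\eta'$ gives
\begin{equation}\label{eq:tilt}
\rho^{\eta'}(f)-\rho^{\eta}(f)=\int_0^1\dd s\int_0^\beta\dd t\,
(\eta'-\eta)(t)\,\Cov_{\rho^{\eta_s}}(\sigma(t),f).
\end{equation}
For any probability measure $\pi$ on $\Sigma$,
\begin{equation}\label{eq:cov}
\Cov_\pi(\sigma(t),f)=\iint\frac{\sigma(t)-\sigma'(t)}{2}\,
\big(f(\sigma)-f(\sigma')\big)\,\pi(\dd\sigma)\pi(\dd\sigma'),
\end{equation}
and the integrand is at most $\osc f$ in absolute value. Hence
\begin{equation}\label{eq:lip}
|\rho^{\eta'}(f)-\rho^{\eta}(f)|\le\osc f\cdot\|\eta'-\eta\|_1 .
\end{equation}

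\section{The single site measure}

Under a Gibbs measure, the law of $\sigma_y$ given all other spins is
$\varphi^\eta$, where $\eta$ is the sum of the neighbouring spins. Since
$|\eta|\le2b+2$, inequality \eqref{eq:density} gives
\[
\varphi^\eta(\pm)\ \ge\ p:=e^{-4\beta(b+1)}\min\{\varphi(+),\varphi(-)\}.
\]
By averaging, every one-site marginal also gives mass at least $p$ to each of
$+$ and $-$. Set $c=2p^2\in(0,1)$.

\begin{lemma}\label{lem:swap}
If $f$ is increasing and $-(2b+2)\le\eta\le\eta'\le2b+2$, then
\[
\varphi^{\eta'}(f)-\varphi^{\eta}(f)\ge c\,[f]\,\|\eta'-\eta\|_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tilt} it is enough to show that
$\Cov_{\varphi^\eta}(\sigma(t),f)\ge c[f]$ whenever $|\eta|\le2b+2$. Let
$\sigma,\sigma'$ be independent with law $\varphi^\eta$. Almost surely they
never flip at the same time. If $\sigma(t)\ne\sigma'(t)$, let $J$ be the
maximal interval containing $t$ on which they disagree; in the periodic case,
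take the maximal arc of the circle. Both paths are constant on $J$. Exchange
them on $J$.

This involution preserves the law of the pair. Indeed, it changes neither
$\sigma+\sigma'$ nor the set of times at which one of the two paths flips.
Given that set, finitely many pairs are possible, and their probabilities are
proportional to $e^{(h+\eta)\bullet(\sigma+\sigma')}$.

The involution maps $D=\{\sigma(t)=1,\sigma'(t)=-1\}$ onto
$\{\sigma(t)=-1,\sigma'(t)=1\}$. So, if $\tilde\sigma$ denotes $\sigma$ set to
$-1$ on $J$,
\[
\Cov_{\varphi^\eta}(\sigma(t),f)
=\mathbb E\big((\sigma(t)-\sigma'(t))f(\sigma)\big)
=2\,\mathbb E\big(\one_D\,(f(\sigma)-f(\tilde\sigma))\big).
\]
The last integrand is nonnegative. It equals $[f]$ on the event
$(\sigma,\sigma')=(+,-)$, which has probability at least $p^2$.
\end{proof}

\section{Glauber dynamics}

\subsection{Generator, spectral gap and mixing time}

In the Glauber dynamics for $\mu=\mu_A^\tau$, each vertex is resampled from its
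conditional law at rate one. The generator is
$\mathcal L=\sum_{y\in A}(\mu_y-I)$, and $P_t=e^{t\mathcal L}$ is reversible
with respect to $\mu$. With $\|\cdot\|$ the norm of $L^2(\mu)$, set
\begin{align*}
\gap&=\inf_{f:\,\Var f>0}\frac{\sum_{y\in A}\|f-\mu_yf\|^2}{\Var f},\\
T_{\rm mix}&=\inf\Big\{t:\ \sup_{\xi,\xi'\in\Sigma^A}
\|P_t(\xi,\cdot)-P_t(\xi',\cdot)\|_{\rm TV}\le e^{-1}\Big\}.
\end{align*}
As usual, $\Var(P_tf)\le e^{-2t\gap}\Var f$.

\subsection{Monotonicity}

The next statement is Holley's argument \cite{Ho74}.

\begin{lemma}\label{lem:mono}
The operators $\mu_A$ and $P_t$ map increasing functions to increasing
functions.
\end{lemma}

\begin{proof}
For $\mu_y$ this follows from Lemma \ref{lem:swap}, and $P_t$ is an average of
products of the $\mu_y$. A sweep $\prod_{y\in A}\mu_y$ preserves $\mu_A^\tau$
and, from any start, produces the plus configuration on $A$ with probability at
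least $p^{|A|}$. By Doeblin's theorem,
$(\prod_{y\in A}\mu_y)^nF\to\mu_AF$ pointwise, and the claim follows.
\end{proof}

\section{The model on regular trees}

\subsection{Notation and main results}

Let $\TT$ be the infinite tree with root $r$ in which every vertex has $b$
children. A \emph{regular subtree} $T$ with root $x$ and depth $l$ consists of
$x$ and its descendants within distance $l$. Its level $L_j$ is the set of its
vertices at distance $j$ from $x$, and the vertices of $L_j$ have
\emph{height} $l-j$. For $y\in T$, the subtree $T_y$ consists of $y$ and its
descendants in $T$. The regular subtree with root $r$ and depth $l$ is denoted
by $\TT_l$.

\begin{definition}
The parameters $\beta,\lambda,h$ lie in the \emph{uniqueness region} if the
total variation distance between the laws of $\sigma_r$ under $\mu^+_{\TT_l}$
and under $\mu^-_{\TT_l}$ tends to $0$ as $l\to\infty$.
\end{definition}

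\begin{definition}
Let $\gamma$ be the supremum of
$\|\mu_A^\eta(\sigma_z\in\cdot)-\mu_A^{\bar\eta}(\sigma_z\in\cdot)\|_{\rm TV}$
over finite sets $A\subset\TT$, adjacent vertices $z\in A$ and $y\notin A$, and
configurations $\eta,\bar\eta\in\Sigma^\TT$ that agree off $y$.

For $\tau\in\Sigma^\TT$, let $\kappa(\tau)$ be the infimum of those
$\kappa\ge0$ for which
\begin{equation}\label{eq:kappa}
\mu_T^\tau(M(\sigma_z)\mid\sigma_x=+)-\mu_T^\tau(M(\sigma_z)\mid\sigma_x=-)
\le\kappa^k
\end{equation}
holds for all large $k$, uniformly over regular subtrees $T$ with root $x$ and
vertices $z\in L_k$.
\end{definition}

In the definition of $\gamma$, the two marginals are $\rho^{\eta_y}$ and
$\rho^{\bar\eta_y}$ for one and the same $\rho$, because $\TT$ has no cycles.
So \eqref{eq:density} gives $\gamma\le1-e^{-4\beta}<1$.

\begin{theorem}[Decay of correlations]\label{thm:decay}
For all $\beta,\lambda,h$ one has $\kappa(+)\le1/b$. In the uniqueness region,
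$\kappa(\tau)\le1/b$ for every $\tau\in\Sigma^\TT$.
\end{theorem}

\begin{theorem}[Fast mixing]\label{thm:mixing}
Let $\tau\in\Sigma^\TT$ satisfy $\kappa(\tau)\gamma b<1$. There are $\alpha>0$
and $C<\infty$ such that, for every $l\ge0$, the Glauber dynamics for
$\mu^\tau_{\TT_l}$ satisfies
\[
\gap\ge\alpha\qquad\text{and}\qquad T_{\rm mix}\le C(l+1).
\]
\end{theorem}

Since $\gamma<1$, the hypothesis of Theorem \ref{thm:mixing} holds in both
cases of Theorem \ref{thm:decay}.

\begin{remark}
These are Theorems 5.3 and 5.4 in the arXiv version of \cite{MW12}. There the
exponent in \eqref{eq:kappa} is printed as the depth of $z$; the distance from
$x$ is what is meant and used. We write $l+1$ for $l$ only to include $l=0$.
\end{remark}

\subsection{The cavity recursion}\label{sec:cavity}

We use the recursion of \cite{KRSZ08} in logarithmic form. For functions $u,f$
on $\Sigma$ and a bounded field $\eta$, put
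\[
\Phi(u)(\eta)=\log\int e^{\eta\bullet\sigma+u(\sigma)}\varphi(\dd\sigma),
\qquad
K_uf(\eta)=\frac{\int f(\sigma)\,e^{\eta\bullet\sigma+u(\sigma)}
\varphi(\dd\sigma)}{\int e^{\eta\bullet\sigma+u(\sigma)}\varphi(\dd\sigma)} .
\]
We regard $\Phi(u)$ and $K_uf$ as functions on $\Sigma$. Note that $\Phi(u)$ is
always $1$-Lipschitz.

Given a regular subtree $T$ and a boundary condition $\tau$, define the
\emph{message} of $y\in T$ by
\[
u_y(\sigma)=\sum_w\tau_w\bullet\sigma\quad\text{if $y$ is a leaf},\qquad
u_y=\sum_w\Phi(u_w)\quad\text{otherwise},
\]
where $w$ runs over the children of $y$. Then $e^{u_y(\sigma)}$ is the
partition function of $T_y\setminus\{y\}$ given $\sigma_y=\sigma$. Hence the
law of $\sigma_y$, given that its parent has spin $\eta$, is
$K_{u_y}(\eta,\cdot)$. If $T=\TT_l$, the law of $\sigma_r$ is proportional to
$e^{u_r}\varphi$.

\begin{lemma}\label{lem:compare}
Let $u$ and $v$ be messages, possibly from different trees and boundary
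conditions, and let $f$ be increasing.
\begin{enumerate}[\rm(i)]
\item $K_uf\succeq c[f]M$. In particular $K_u$ preserves the order $\preceq$.
\item If $u\preceq v$, then $\Phi(u)\preceq\Phi(v)$.
\item If $\osc(u-v)\le\varepsilon$, then
$K_uf\preceq e^{2\varepsilon/c}K_vf$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u=u_y$. Give the parent of $y$ the spin $\eta$, attaching a parent if
$y=r$, and let $\zeta$ be the sum of the spins of the children of $y$. By the
DLR property,
\[
K_uf(\eta)-c[f]M(\eta)=\mu_{T_y}\big(\varphi^{\eta+\zeta}(f)-c[f]M(\eta)\big).
\]
The function inside is increasing in all the spins by Lemma \ref{lem:swap}.
Now apply Lemma \ref{lem:mono}.

(ii) We have $\Phi(v)-\Phi(u)=\log K_u(e^{v-u})$, which is increasing by (i).

(iii) For any bounded $\eta$, the density of $K_u(\eta,\cdot)$ with respect to
$K_v(\eta,\cdot)$ lies in $[e^{-\varepsilon},e^{\varepsilon}]$. By
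\eqref{eq:cov}, the covariances of $\sigma(t)$ and $f$ under these two measures
differ by at most $(e^{2\varepsilon}-1)[f]$. By \eqref{eq:tilt}, the function
$K_uf-K_vf$ is then Lipschitz with this constant. Using \eqref{eq:lip-order}
and (i), we get
\[
K_uf\preceq K_vf+(e^{2\varepsilon}-1)[f]M
\preceq\Big(1+\frac{e^{2\varepsilon}-1}{c}\Big)K_vf
\preceq e^{2\varepsilon/c}K_vf ,
\]
where the last step is Bernoulli's inequality with exponent $1/c>1$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm:decay}}\label{sec:decay}

Let $U_n^s$ be the message at height $n$ when all boundary spins equal the
constant $s$, that is,
\[
U_0^s=bsM,\qquad U_{n+1}^s=b\,\Phi(U_n^s).
\]
Let $u_y$ be the messages of a regular subtree $T$ with boundary condition
$\tau\in\Sigma^\TT$, and let $s\in[1,2]$. The functions $u_y$ and $U_1^s$ are
$b$-Lipschitz, so in the order $\preceq$ they lie between $U_0^{-1}=-bM$ and
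$U_0^1=bM$. By Lemma \ref{lem:compare}(ii) and induction on $n$, every $y$ of
height at least $n$ satisfies
\begin{equation}\label{eq:sandwich}
U_n^{-1}\preceq u_y\preceq U_n^1\preceq U_n^s,\qquad\text{and also}\qquad
U_{n+1}^s\preceq U_n^1 .
\end{equation}
In particular the numbers $a_n=[U_n^1]\in[-2\beta b,2\beta b]$ decrease to a
limit $a$. If we set $a_{-1}=4\beta b$, then $[U_n^s]\le a_{n-1}$ for all
$n\ge0$.

In both cases of the theorem there is a sequence $\delta_n\to0$, independent of
$T$, such that
\[
[u_y]\ge a-\delta_n\qquad\text{for all $y$ of height at least $n$.}
\]
For $\tau=+$, each $u_y$ is one of the $U_m^1$, and we take $\delta_n=0$. In
the uniqueness region we take $\delta_n=a_n-[U_n^{-1}]$ and use
\eqref{eq:sandwich}. This $\delta_n$ is the difference between the values of
$\log\big(\mu(\sigma_r=+)/\mu(\sigma_r=-)\big)$ for $\mu=\mu_{\TT_n}^+$ and for
$\mu=\mu_{\TT_n}^-$. It tends to $0$ by uniqueness, since all four
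probabilities are at least $p$.

As $U_n^s-u_y$ is increasing, we conclude that for $y$ of height at least $n$,
\begin{equation}\label{eq:close}
\osc(U_n^s-u_y)=[U_n^s]-[u_y]\le\varepsilon_n:=a_{n-1}-a+\delta_n,
\qquad\varepsilon_n\to0 .
\end{equation}

Now take $z\in L_k$ with $k\ge1$, and let $z=y_0,y_1,\dots,y_k=x$ be the path
from $z$ to the root of $T$. The vertex $y_n$ has height at least $n$. The left
side of \eqref{eq:kappa} is $[f]$, where
\[
f=K_{u_{y_{k-1}}}\cdots K_{u_{y_0}}M .
\]
We replace the operators one at a time, using \eqref{eq:close} and parts (i)
and (iii) of Lemma \ref{lem:compare}. For every $s\in[1,2]$ this gives
\begin{equation}\label{eq:product}
f\preceq A_k\,K_{U^s_{k-1}}\cdots K_{U_0^s}M,\qquad
A_k=\exp\Big(\frac2c\sum_{n<k}\varepsilon_n\Big)=e^{o(k)} .
\end{equation}
Differentiating the recursion gives
$\partial_sU_{n+1}^s=bK_{U_n^s}(\partial_sU_n^s)$ and $\partial_sU_0^s=bM$, so
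\[
\partial_sU_k^s=b^{k+1}K_{U^s_{k-1}}\cdots K_{U_0^s}M .
\]
Apply $[\,\cdot\,]$ to \eqref{eq:product} and integrate over $s\in[1,2]$:
\[
b^{k+1}[f]\le A_k\big([U_k^2]-[U_k^1]\big)\le A_k(a_{k-1}-a_k)
\le4\beta b\,A_k .
\]
Thus $[f]\le4\beta A_kb^{-k}=b^{-k}e^{o(k)}$, uniformly in $T$ and $z$, and
$\kappa(\tau)\le1/b$. \qed

\subsection{Proof of Theorem \ref{thm:mixing}}

Fix $\kappa>\kappa(\tau)$ with $\kappa\gamma b<1$. We treat all regular
subtrees $T$ at once. The root of $T$ is $x$ and its depth is $l$. The measure
$\mu$ is the Gibbs measure on $T$ with $\tau$ below the leaves and with an
\emph{arbitrary} spin at the parent of $x$, if $x\ne r$. That spin has no
effect on \eqref{eq:kappa}. No constant below depends on it or on $T$.

\subsubsection{Spectral gap}\label{sec:gap}

Choose $k\ge1$ so large that \eqref{eq:kappa} holds for this $k$ and
\[
\theta:=2\gamma^{k-1}(b\kappa)^k\le\frac1{4(k+1)} .
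\]

\begin{lemma}\label{lem:vm}
Let $l\ge k$, and let $Sg=\mu(g(\sigma_x)\mid\sigma_{L_k})$. Then
$\|Sg\|^2\le\theta\|g\|^2$ for every $g\in L^2$ with mean zero.
\end{lemma}

\begin{proof}
Let $g$ be bounded and put $B=L_0\cup\dots\cup L_{k-1}$. Fix $z\in L_k$ and the
spins on $L_k\setminus\{z\}$, and let $x=z_0,\dots,z_k=z$ be the path to $z$.
Put $g_0=g$. For $1\le i\le k$, regard
$g_i=\mu_{B\setminus T_{z_i}}(g(\sigma_x))$ as a function of the spin at $z_i$.
By the DLR property,
\[
g_i=\mu_{B\setminus T_{z_i}}\big(g_{i-1}(\sigma_{z_{i-1}})\big).
\]
The definition of $\gamma$ gives $\osc g_i\le\gamma\osc g_{i-1}$, and by
\eqref{eq:lip} the function $g_k$ is $(\osc g_{k-1})$-Lipschitz. Since $g_k$ is
$Sg$ as a function of $\sigma_z$, it follows that $Sg$ is $\Lambda$-Lipschitz
on $\Sigma^{L_k}$ with $\Lambda=\gamma^{k-1}\osc g$.

The adjoint of $S$ is $S^*G=\mu_{T\setminus\{x\}}G$, which preserves $\preceq$
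by Lemma \ref{lem:mono}. So \eqref{eq:lip-order} gives
$\pm S^*Sg\preceq\Lambda S^*M_{L_k}$. Comparing every spin with $-$ and summing
\eqref{eq:kappa} over $L_k$, we obtain
\[
\osc(S^*Sg)\le2\Lambda\,[S^*M_{L_k}]\le2\Lambda(b\kappa)^k=\theta\osc g .
\]
A standard argument turns this into an $L^2$ bound. If $g$ has mean zero and
norm one, Jensen's inequality for the spectral measure of $S^*S\ge0$ gives
\[
\|Sg\|^{2n}=\langle g,S^*Sg\rangle^n\le\langle g,(S^*S)^ng\rangle
\le\theta^n\osc g .
\]
Take $n$-th roots and let $n\to\infty$. Bounded functions are dense in $L^2$,
so the lemma follows.
\end{proof}

Let $E_j$ be the conditional expectation given the levels
$L_0,\dots,L_{j-1}$, so that $E_0=\mu$ and $E_j=I$ for $j>l$. The operators
$\Delta_j=E_{j+1}-E_j$ are mutually orthogonal projections, and
$\Var f=\sum_j\|\Delta_jf\|^2$. Let $B_j=L_j\cup\dots\cup L_{j+k-1}$, with
$L_i=\emptyset$ for $i>l$, and put $w_j=\mu_{B_j}\Delta_jf$. We claim that
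\begin{equation}\label{eq:w}
\|w_j\|^2\le\theta\|\Delta_jf\|^2 .
\end{equation}
If $j+k>l$, then $\mu_{B_j}=E_j$ and $w_j=0$. Otherwise, condition on
$L_0,\dots,L_{j-1}$. The subtrees rooted in $L_j$ become independent, and
$\Delta_jf$ becomes a mean zero function of their roots. On this function
$\mu_{B_j}$ acts as the tensor product of their operators $S$. Each factor
fixes the constants and maps mean zero functions to mean zero functions, with
norm at most $\sqrt\theta<1$. So the product has norm at most $\sqrt\theta$ on
mean zero functions (this is Witsenhausen's observation \cite{Wi75}), which
proves \eqref{eq:w}.

The function $w_j$ depends only on $L_0,\dots,L_{j+k}$, and
$E_jw_j=E_j\Delta_jf=0$. Hence $w_j=(E_{j+k+1}-E_j)w_j$, and
\[
\|\Delta_jf\|^2=\langle f,\Delta_jf\rangle
=\langle f-\mu_{B_j}f,\Delta_jf\rangle+\langle(E_{j+k+1}-E_j)f,w_j\rangle .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:w},
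\[
\|\Delta_jf\|^2\le2\|f-\mu_{B_j}f\|^2+2\theta\sum_{i=j}^{j+k}\|\Delta_if\|^2 .
\]
Summing over $j$ and using $2\theta(k+1)\le1/2$, we get
\begin{equation}\label{eq:block}
\Var f\le4\sum_{j=0}^l\|f-\mu_{B_j}f\|^2 .
\end{equation}

It remains to pass from blocks to sites. The Efron--Stein inequality
\cite[Theorem 3.1]{BLM13} states that, under a product measure, the variance is
at most the sum of the expected conditional variances in each factor. Given the
spins off $B_j$, the measure $\mu_{B_j}$ is a product over components with at
most $b^k$ vertices. On each component, its density with respect to the product
of the $\varphi$'s lies in $[1/R,R]$, where $R=e^{2\beta(b+1)b^k}$. Variances
and expected conditional variances are minima of mean square distances, so this
change of measure alters them by a factor of at most $R$. Applying
Efron--Stein first across the components and then within each one gives
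\[
\|f-\mu_{B_j}f\|^2\le R^2\sum_{y\in B_j}\|f-\mu_yf\|^2 .
\]
Every vertex lies in at most $k$ blocks. So \eqref{eq:block} yields
$\gap\ge\alpha:=1/(4kR^2)$.

\subsubsection{Mixing time}

Define $t_0$ by $e^{2\alpha t_0}=2^b/p$, and put $t_1=(l+1)t_0$.

\begin{lemma}\label{lem:delay}
If $F$ is increasing, then $|P_{t_1}F(\xi)-\mu(F)|\le\sqrt{\Var F}$ for every
$\xi\in\Sigma^T$.
\end{lemma}

\begin{proof}
Start the dynamics from the plus configuration, and ignore the updates in $L_j$
before time $(l-j)t_0$. Let $\nu$ be the law of this delayed chain at time
$t_1$. We show by induction on $l$ that $\Var(\dd\nu/\dd\mu)\le1$, that is,
$\|\dd\nu/\dd\mu\|^2\le2$.

Until time $lt_0$ the root is frozen at $+$, and the $b$ subtrees below it run
their own delayed chains independently. These subtrees are also independent
under $\mu(\,\cdot\mid\sigma_x=+)$. So the density at time $lt_0$ is
$\one_{\{\sigma_x=+\}}/\mu(\sigma_x=+)$ times the product of the $b$ densities
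of the subtrees; for $l=0$ the product is empty. By induction its squared norm
is at most $2^b/p$. In the remaining time $t_0$ no update is ignored. By
reversibility and the bound on the gap, the final density has variance at most
$e^{-2\alpha t_0}2^b/p=1$.

Now condition on the times and places of all updates, and restore the ignored
ones one at a time, beginning with the latest. Each takes place at a vertex
that still carries $+$, so it can only lower the configuration. By Lemma
\ref{lem:mono}, it can only lower the final expectation of $F$. Therefore
\[
P_{t_1}F(\xi)\le P_{t_1}F(+)\le\nu(F)\le\mu(F)+\sqrt{\Var F},
\]
where the last step is the Cauchy--Schwarz inequality. The same argument
started from the minus configuration gives the lower bound.
\end{proof}

Let $n=|T|$ and $s>0$. If $F$ is increasing then so is $P_sF$, and Lemma
\ref{lem:delay} gives $\osc(P_{t_1+s}F)\le2e^{-\alpha s}[F]$. If $G$ is
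$\Lambda$-Lipschitz, then by \eqref{eq:lip-order} it is the difference of the
two increasing functions $\frac12(\Lambda M_T\pm G)$. Since $[M_T]=2\beta n$,
we obtain
\begin{equation}\label{eq:lipmix}
\osc(P_{t_1+s}G)\le4\beta n\Lambda e^{-\alpha s}.
\end{equation}

Finally, let $0\le f\le1$. Denote the dynamics by $X_t$, and put
\[
G(\xi)=\mathbb E_\xi\big(f(X_s)\,
\one_{\{\text{every vertex is updated by time }s\}}\big),
\]
so that $0\le P_sf-G\le ne^{-s}$. We check that $G$ is $ns$-Lipschitz.
Condition on a sequence of $N$ updates that visits every vertex. Then $X_s$ is
a function of the $N$ newly drawn spins alone. Compare two starting points
$\xi$ and $\xi'$. As long as the new spins agree, the fields at the next update
are within $\|\xi-\xi'\|_1$ of each other in $L^1$. By \eqref{eq:lip}, the laws
of the next spin are within the same distance in total variation. So the two
laws of $X_s$ are within $N\|\xi-\xi'\|_1$, and the claim follows from
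$\mathbb EN=ns$.

By \eqref{eq:lipmix},
\[
\osc(P_{t_1+2s}f)\le ne^{-s}+4\beta n^2s\,e^{-\alpha s}.
\]
Since $n\le b^{l+1}$, the right side is at most $e^{-1}$ for $s=C'(l+1)$ with
$C'$ large enough, independently of $l$. Taking the supremum over $f$ gives
$T_{\rm mix}\le(t_0+2C')(l+1)$. \qed

\end{document}
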